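\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\doc}{\operatorname{doc}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\tm}[3]{\langle #1,#2,#3\rangle}
\newcommand{\opadd}{\mathsf{add}}
\newcommand{\opprod}{\mathsf{prod}}
\newcommand{\opunion}{\mathsf{union}}
\newcommand{\opshift}{\mathsf{shift}}

\title[Enumeration over SLP-compressed documents by backtracking]
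{Output-linear delay over SLP-compressed documents\\ by plain backtracking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We revisit the enumeration of the results of an unambiguous annotated automaton
over a document given by a straight-line program (SLP). Mu\~noz and Riveros
showed that output-linear delay is possible after a preprocessing phase that is
linear in the SLP and cubic in the automaton. We give a short, self-contained
proof of their theorem with the same bounds. The results are stored in terms
whose every node offers an immediate move, namely, to write a letter or to split
into two factors. A single backtracking loop then reaches each result $w$ in
fewer than $2|w|$ steps. The proof uses no iterators, no buffering of outputs,
no depth invariants, and no separate procedure for enumerating paths in a DAG.
\end{abstract}

\maketitle

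\section{Introduction}\label{sec:intro}

An enumeration algorithm has \emph{output-linear delay} if, once its input has
been preprocessed, the wait for each result is proportional to the length of
that result. For results of bounded size this is the familiar constant delay.
Such algorithms, with preprocessing linear in the data, are known for MSO
queries over words and trees~\cite{Bag06,ABJM17} and for regular document
spanners~\cite{FRUVV20,ABMN21}.

Schmid and Schweikardt~\cite{SS21} considered spanners over a document that is
compressed by a straight-line program (SLP), and obtained a delay logarithmic in
the length of the document. Mu\~noz and Riveros~\cite{MR25} reached
output-linear delay for all unambiguous annotated automata. Their proof rests on
a circuit-like data structure, the Shift-ECS. Its operations maintain bounded
output-depth by means of safe nodes, gadgets that recompute shifts, and a case
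analysis for the empty output. It is read by three kinds of mutually recursive
iterators. These give a delay that also depends on the previous result, and a
final buffering argument removes this dependence. Lohrey and Schmid~\cite{LS26}
gave another proof, for a fixed query and more generally for compressed forests.
They extend Bagan's algorithm~\cite{Bag06} with a constant-delay procedure for
enumerating the paths of a decorated DAG. More recent work treats ranked
enumeration through factorization trees~\cite{Loh26} and direct access in
logarithmic time~\cite{Mun26}, in both cases for queries whose free variables
are first-order.

In this paper we prove the theorem of~\cite{MR25} (Theorem~\ref{thm:main} below)
from scratch. The proof is simpler in three respects.
\begin{enumerate}
\item One loop handles unions and products together. Its delay bound follows
from a quantity that grows by exactly one in each step
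(Proposition~\ref{prop:enum}). The bound depends only on the next result, so
nothing has to be buffered.
\item Shifts are part of the pointers and do not affect the shape of the data
structure. The empty output is a bit kept outside of it. Apart from the empty
set, each operation is therefore defined by one equation
(Proposition~\ref{prop:ops}).
\item The data structure denotes multisets, so its operations have no
disjointness conditions to be verified. The preprocessing amounts to one
identity about runs (Lemma~\ref{lem:concat}).
\end{enumerate}

The idea behind the proof is easiest to see for grammars. If a grammar is in
Chomsky normal form and has no useless symbols, then a derivation never gets
stuck, and a word $w$ is derived in $2|w|-1$ steps. For an acyclic unambiguous
grammar, backtracking over derivations thus has output-linear delay. The outputs
of the automaton are described, up to shifts, by an acyclic grammar, but that
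grammar has unit rules. Eliminating them by copying rules could take quadratic
time. We instead keep the rules of each symbol in a shared binary tree with one
rule at \emph{every} node, and we merge such trees in constant time.

\para{Earlier work and borrowed ideas}
The bottom-up computation of matrices over the SLP comes
from~\cite{SS21,MR25}, and constant-time shifting comes from~\cite{MR25}; in
\cite{LS26}, too, the position information sits on edges. Our union is the way
pennants are joined in~\cite{LS10}. Essentially the same union, using nodes with
three children, occurs without shifts in the enumerable sets of Amarilli,
Jachiet, Mu\~noz, and Riveros~\cite[Appendix~A]{AJMR22}, which are closely
related to the structure of~\cite{MR22}. There, the nodes below a union are
listed by one procedure and products are treated by another. Setting the empty
output apart is standard; see~\cite{ABJM17}. Completing a partial solution while
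saving the alternatives for later goes back at least to Lawler~\cite{Law72}, and
our stack discipline is that of Prolog implementations~\cite{War83}. What we add
is the observation that, with these ingredients, ordinary backtracking already
meets the delay bound, together with the resulting proof. No result of these
papers is used as a black box.

\para{Organization of the paper}
Section~\ref{sec:setting} fixes the definitions and states the theorem.
Section~\ref{sec:terms} introduces the data structure and enumerates it, and
Section~\ref{sec:ops} defines its operations. Section~\ref{sec:eval} contains
the preprocessing and completes the proof. Section~\ref{sec:future} lists some
remaining questions.

\section{Setting and main problem}\label{sec:setting}

\para{Documents and SLP-compression}
A \emph{document} is a word over a finite alphabet $\Sigma$. An \emph{SLP} is a
tuple $S=(N,\Sigma,R,S_0)$, where $N$ is a finite set of non-terminals,
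$S_0\in N$, and $R\colon N\to(N\cup\Sigma)^+$ is such that the relation ``$Y$
occurs in $R(X)$'' is acyclic. Put $\doc(a)=a$ for $a\in\Sigma$, and
$\doc(X)=\doc(Y_1)\cdots\doc(Y_j)$ if $R(X)=Y_1\cdots Y_j$. The SLP encodes
$\doc(S)=\doc(S_0)$, and its size is $|S|=\sum_{X\in N}|R(X)|$.

\para{Annotated automata}
An \emph{annotated automaton} is a tuple $\cA=(Q,\Sigma,\Omega,\Delta,I,F)$ with
a finite set of states $Q$, a finite output alphabet $\Omega$, sets
$I,F\subseteq Q$ of initial and final states, and a set of transitions
\[
\Delta\ \subseteq\ Q\times\big(\Sigma\cup(\Sigma\times\Omega)\big)\times Q .
\]
Its size is $|\cA|=|Q|+|\Delta|$. A \emph{run from $q_0$ to $q_n$} over
$d=a_1\cdots a_n$ is a path
\[
q_0\xrightarrow{b_1}q_1\xrightarrow{b_2}\cdots\xrightarrow{b_n}q_n
\]
of transitions in which each $b_i$ is $a_i$ or a pair $(a_i,o)$ with
$o\in\Omega$. Its \emph{annotation} is the word that lists, by increasing $i$,
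the \emph{letters} $(o,i)$ with $b_i=(a_i,o)$. We call $i$ the \emph{position}
of the letter. The run is \emph{silent} if its annotation is the empty word
$\eps$, and \emph{accepting} if $q_0\in I$ and $q_n\in F$. We write
$\sem{\cA}(d)$ for the set of annotations of accepting runs over $d$. The
automaton is \emph{unambiguous} if distinct accepting runs over the same
document always have distinct annotations.

\para{Main result}
As in~\cite{MR25}, we work on a unit-cost RAM whose registers can hold an
address, a state, a symbol, or a position of $\doc(S)$. States and symbols can
serve as array indices. An enumeration phase has \emph{output-linear delay} if,
for a constant $c$ independent of both $\cA$ and $S$, each result $w$ is written
within $c\cdot\max(1,|w|)$ time of the previous one, and the phase halts within
time $c$ of the last one. When there is no previous result, time is counted from
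the start of the phase.

\begin{thm}[Mu\~noz and Riveros~\cite{MR25}]\label{thm:main}
Given an unambiguous annotated automaton $\cA$ with state set $Q$ and an SLP
$S$, the set $\sem{\cA}(\doc(S))$ can be enumerated without repetitions and with
output-linear delay after a preprocessing phase that takes time
$\cO(|\cA|+|Q|^3\cdot|S|)$, and hence $\cO(|\cA|^3\cdot|S|)$.
\end{thm}

\section{Headed terms with shifts}\label{sec:terms}

We work with finite multisets of words over the letters $(o,i)$. We write $L+L'$
for their sum and $LL'$ for their concatenation, both counted with
multiplicities, so that concatenation distributes over sum. A word is identified
with the multiset that contains it once. For an integer $s\geq0$, the
\emph{shift} $L^{+s}$ is obtained by adding $s$ to every position in $L$.

\para{The structure}
\emph{Headed terms} (just \emph{terms} from now on) and their \emph{heads} are
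the finite expressions generated as follows.
\begin{itemize}
\item A term is either $\bot$ or a triple $\tm{h}{\ell}{r}$, where $h$ is a head
and $\ell,r$ are terms.
\item A head is either a letter $(o,i)$ or a pair $x\odot y$ of terms
$x,y\neq\bot$.
\end{itemize}
Each of them denotes a multiset, its \emph{value}:
\[
\sem{\bot}=\emptyset,\qquad
\sem{\tm{h}{\ell}{r}}=\sem{h}+\sem{\ell}+\sem{r},\qquad
\sem{(o,i)}=(o,i),\qquad
\sem{x\odot y}=\sem{x}\sem{y}.
\]
By induction, the value of a term other than $\bot$ is non-empty and does not
contain $\eps$. For a term or head $t$, let $t^{+s}$ be the result of adding $s$
to every position written in $t$. Again by induction,
$\sem{t^{+s}}=\sem{t}^{+s}$.

In memory, $\bot$ is a null pointer, and any other term is given by a
\emph{handle} $(v,s)$. Here $v$ is the address of a constant-size record
$\tm{h}{\ell}{r}$ whose immediate subterms, including those in $h$, are given in
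the same way. The handle stands for $\tm{h}{\ell}{r}^{+s}$. Records are never
modified, so they can be shared. In constant time we can:
\begin{itemize}
\item \emph{build} a triple from its parts, by writing a new record at some
address $v$ and returning $(v,0)$;
\item \emph{shift} the term $(v,s)$ by $s'$, by returning $(v,s+s')$;
\item \emph{open} the term $(v,s)$, that is, obtain its parts $h^{+s}$,
$\ell^{+s}$, and $r^{+s}$, by reading the record and performing at most four
additions.
\end{itemize}
From here on we use only these primitives, and reason about terms rather than
handles.

\para{The enumeration algorithm}
A \emph{task} is a pair $(U,w)$, where $U=t_1\cdots t_k$ is a possibly empty
list of terms different from $\bot$ and $w$ is a word. Its value is
$\sem{U}\,w$, where $\sem{U}=\sem{t_1}\cdots\sem{t_k}$ (and $\sem{U}=\eps$ if
$k=0$). Algorithm~\ref{alg:enum} completes a task from right to left. It always
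follows the head, and saves the other two parts as tasks for later.

We store $U$ as a linked list accessed at its right end, and $w$ as a linked
list accessed at its left end. List cells are never modified, so a task is just
two pointers, and different tasks share cells. Hence an iteration of the inner
loop, which we call a \emph{step}, takes constant time.

\begin{algorithm}[t]
\caption{Enumeration of the value of a term $t$.}\label{alg:enum}
\begin{algorithmic}[1]
\Procedure{Enumerate}{$t$}
\State start with an empty stack, and push $(t,\eps)$ if $t\neq\bot$
\While{the stack is not empty}
  \State pop a task $(U,w)$
  \While{$U$ is not empty}
    \State remove the last term from $U$ and open it as $\tm{h}{\ell}{r}$
    \State \textbf{if} $\ell\neq\bot$ \textbf{then} push $(U\ell,\,w)$
    \State \textbf{if} $r\neq\bot$ \textbf{then} push $(Ur,\,w)$
    \State \textbf{if} $h=x\odot y$ \textbf{then} $U\gets Uxy$
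           \textbf{else} $w\gets hw$
  \EndWhile
  \State print $w$
\EndWhile
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{exa}
Let $x'=\tm{(\beta,1)}{\bot}{\bot}$, $x=\tm{(\alpha,1)}{x'}{\bot}$, and
$t=\tm{x\odot x^{+2}}{\bot}{\bot}$, which together occupy three records. On $t$,
the algorithm prints $(\alpha,1)(\alpha,3)$ after three steps. On the way it
pushes $(x\,(x')^{+2},\eps)$ and then $(x',(\alpha,3))$. The latter task gives
$(\beta,1)(\alpha,3)$. The former gives $(\alpha,1)(\beta,3)$ and pushes one
more task, which gives $(\beta,1)(\beta,3)$.
\end{exa}

\begin{prop}\label{prop:enum}
For every term $t$, Algorithm~\ref{alg:enum} prints each word as many times as
it occurs in $\sem{t}$, with output-linear delay.
\end{prop}

\begin{proof}
The case $t=\bot$ is immediate, so let $t\neq\bot$. By distributivity,
\[
\sem{U}\,\sem{\tm{h}{\ell}{r}}\,w
\ =\ \sem{U}\sem{h}\,w+\sem{U}\sem{\ell}\,w+\sem{U}\sem{r}\,w .
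\]
Thus a step replaces the current task by at most three tasks with the same total
value. When $U$ is empty, the value of the current task is the single word $w$,
which is printed. This gives the invariant
\begin{equation}\label{eq:inv}
\text{words printed so far}\ +\ \text{values of the unfinished tasks}
\ =\ \sem{t},
\end{equation}
where the unfinished tasks are those on the stack and the current one, if any.

Let $m$ be the maximum length of a word in $\sem{t}$, and let $|U|$ be the
number of terms in $U$. Since $\bot$ never enters $U$, the value of a task
$(U,w)$ is non-empty and its words have length at least $|U|+|w|$. By
\eqref{eq:inv}, we always have $|U|+|w|\leq m$.

Now consider $\Phi=|U|+2|w|$ for the current task. A step either replaces one
term by two terms, or replaces one term by one letter. In both cases
\emph{$\Phi$ grows by exactly one}. As $\Phi\leq 2m$, the inner loop terminates.
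It starts with $\Phi\geq1$ and ends with $\Phi=2|w|$, where $w$ is the word
about to be printed, so it makes fewer than $2|w|$ steps. Therefore every
iteration of the outer loop prints one word $w$ and takes time $\cO(|w|)$.

By \eqref{eq:inv} and the finiteness of $\sem{t}$, there are finitely many such
iterations. Right after the last one the algorithm finds the stack empty and
halts, and then \eqref{eq:inv} says that it has printed exactly $\sem{t}$.
\end{proof}

\begin{rem}\label{rem:space}
Memory can be reused at no extra cost, so that addresses stay short however many
words are printed. Allocate list cells consecutively, save the first free
address with each pushed task, and return to that address when the task is
popped. This releases only cells created after the push, and no remaining task
points to them. All cells and stack entries in use then come from the chain of
steps that leads from the initial task to the current task $(U,w)$, and each
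step contributes $\cO(1)$ of them. These steps open distinct nodes of the syntax
tree of $t$, each of which is an ancestor of an entry of $U$ or of a letter of
$w$. If $H$ is the height of that tree, then $\cO(mH)$ registers suffice. In our
application $m\leq|\doc(S)|$, and $H$ is at most linear in the number of
records.
\end{rem}

\section{Operations over headed terms}\label{sec:ops}

Call a term \emph{slim} if it is $\bot$ or has the form $\tm{h}{\ell}{\bot}$.
Nothing is required of its subterms. For $o\in\Omega$, $s\geq0$, and slim terms
other than $\bot$, define
\begin{align*}
\opadd(o)&=\tm{(o,1)}{\bot}{\bot},\\
\opshift(x,s)&=x^{+s},\\
\opprod(x,y)&=\tm{x\odot y}{\bot}{\bot},\\
\opunion\big(\tm{h}{\ell}{\bot},\tm{h'}{\ell'}{\bot}\big)
 &=\tm{h}{\tm{h'}{\ell}{\ell'}}{\bot}.
\end{align*}
If an argument is $\bot$, then $\opshift$ and $\opprod$ return $\bot$, and
$\opunion$ returns its other argument.

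\begin{prop}\label{prop:ops}
On slim arguments, these operations take constant time and return slim terms,
with values
\begin{align*}
\sem{\opadd(o)}&=(o,1), & \sem{\opshift(x,s)}&=\sem{x}^{+s},\\
\sem{\opprod(x,y)}&=\sem{x}\sem{y}, & \sem{\opunion(x,y)}&=\sem{x}+\sem{y}.
\end{align*}
\end{prop}

\begin{proof}
Each operation opens, shifts, or builds a constant number of terms, and its
result is visibly slim. For the union of two terms other than $\bot$, both sides
equal $\sem{h}+\sem{\ell}+\sem{h'}+\sem{\ell'}$. The other cases are immediate
from the definition of values.
\end{proof}

\section{Evaluation over SLP-compressed documents}\label{sec:eval}

Fix an unambiguous annotated automaton $\cA=(Q,\Sigma,\Omega,\Delta,I,F)$ and an
SLP $S=(N,\Sigma,R,S_0)$. In linear time, delete the non-terminals that are not
reachable from $S_0$ and the states that lie on no path from $I$ to $F$. This
changes neither the document nor the accepting runs. If no state remains, there
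is nothing to enumerate.

Now \emph{there is at most one silent run from $p$ to $q$ over $d$}, for all
states $p,q$ and every document $d$. Indeed, suppose there were two. Prepend to
both the same path from $I$ to $p$, and append to both the same path from $q$ to
$F$. The results are distinct accepting runs over the same document with the
same annotation, which contradicts unambiguity.

\para{Matrices of terms}
Let $E_d[p,q]\in\{0,1\}$ be the number of silent runs from $p$ to $q$ over $d$.
Let $L_d[p,q]$ be the multiset of annotations of the other runs from $p$ to $q$
over $d$, with one copy per run. A \emph{table} for $d$ consists of the length
$|d|$, the matrix $E_d$, and a $Q\times Q$ matrix $M_d$ of slim terms such that
$\sem{M_d[p,q]}=L_d[p,q]$ for all $p,q\in Q$.

\begin{lem}\label{lem:concat}
From tables for $d$ and $d'$, a table for $dd'$ can be computed in time
$\cO(|Q|^3)$.
\end{lem}

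\begin{proof}
Let $n=|d|$. The runs from $p$ to $q$ over $dd'$ correspond bijectively to the
choices of a state $k$, a run from $p$ to $k$ over $d$, and a run from $k$ to
$q$ over $d'$. The annotation of the whole run is that of the first part,
followed by that of the second part shifted by $n$. Sorting the runs according
to which parts are silent, we obtain
\begin{align*}
E_{dd'}[p,q]&=\sum_{k\in Q}E_d[p,k]\,E_{d'}[k,q],\\
L_{dd'}[p,q]&=\sum_{k\in Q}\Big(L_d[p,k]\,L_{d'}[k,q]^{+n}
 +E_{d'}[k,q]\,L_d[p,k]+E_d[p,k]\,L_{d'}[k,q]^{+n}\Big).
\end{align*}
Each coefficient is $0$ or $1$, so it merely says whether its summand is
present. By Proposition~\ref{prop:ops}, we get a slim term for $L_{dd'}[p,q]$
from $\cO(|Q|)$ applications of $\opshift$, $\opprod$, and $\opunion$ to the
entries of $M_d$ and $M_{d'}$. There are $|Q|^2$ pairs $(p,q)$, and
$|dd'|=n+|d'|$.
\end{proof}

\para{The algorithm}
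It remains to compute tables bottom-up along the SLP.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each terminal $a$ that occurs in $S$, start a table with length $1$, with
all entries of $E_a$ equal to $0$, and with all entries of $M_a$ equal to
$\bot$. Fill these tables in one pass over $\Delta$. A transition $(p,a,q)$ sets
$E_a[p,q]$ to $1$, and a transition $(p,(a,o),q)$ replaces $M_a[p,q]$ by
$\opunion(M_a[p,q],\opadd(o))$. This takes time $\cO(|\Delta|+|Q|^2\cdot|S|)$.

Next, visit the non-terminals in an order in which each $X$ comes after those in
$R(X)$. If $R(X)=Y_1\cdots Y_j$, obtain a table for $\doc(X)$ from the tables
for $\doc(Y_1),\dots,\doc(Y_j)$ by $j-1$ applications of
Lemma~\ref{lem:concat}. In total this takes time $\cO(|Q|^3\cdot|S|)$. All
lengths, positions, and shifts involved are at most $|\doc(S)|$, so they fit in
a register.

Finally, let $d=\doc(S)$. In time $\cO(|Q|^2)$, compute the $\opunion$ $t$ of
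the terms $M_d[p,q]$ with $p\in I$ and $q\in F$, and record whether $E_d[p,q]=1$
for some such pair. This ends the preprocessing, within the claimed bound.

The recorded bit tells whether $\eps\in\sem{\cA}(d)$. The multiset $\sem{t}$
contains one annotation for each non-silent accepting run over $d$. As $\cA$ is
unambiguous, these annotations are pairwise distinct, so $\sem{t}$ is the set
$\sem{\cA}(d)\setminus\{\eps\}$. The enumeration phase prints $\eps$ if the bit
is set, and then calls \textsc{Enumerate}$(t)$. By Proposition~\ref{prop:enum},
it prints every element of $\sem{\cA}(d)$ exactly once, with output-linear
delay.
\end{proof}

\section{Future work}\label{sec:future}

We have reproved the main theorem of~\cite{MR25}, and have not revisited its
extensions to succinct annotations and to complex document editing. A natural
next step is to treat these, as well as the compressed forests of~\cite{LS26},
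with the same loop. Proposition~\ref{prop:enum} does not mention automata or
SLPs, and it needs from shifts only that they can be composed and applied in
constant time. It would also be interesting to know whether an equally short
argument can achieve a working memory linear in the longest result, without the
factor $H$ of Remark~\ref{rem:space}.

\end{document}
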